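\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Oh}{\mathcal O}
\newcommand{\G}{\mathfrak G}
\newcommand{\B}{\mathfrak B}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title{Modular resonance and realizability\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a field $\kk$ of characteristic $p$, the degree-one resonance variety of a matroid can have nonlinear components, and components that overlap. We prove that these phenomena are obstructions to realizability. If the matroid is realizable in characteristic $p$, its resonance variety over $\kk$ is a union of linear subspaces, defined over $\F_p$ and meeting only at the origin.

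If some realization lifts modulo $p^2$, every component comes from a pencil of plane curves, with at least three members that are products of lines and $p$-th powers. The resonance scheme is then reduced away from the origin, and Suciu's Chen ranks formula holds over $\kk$. Both theorems apply to a complex arrangement at every unramified prime of good reduction. We also exhibit a complex arrangement of eleven lines with a smooth quadric as a resonance component.
\end{abstract}

\section{Resonance, realizability and pencils}

Let $\A$ be an arrangement of $n$ hyperplanes, $\G$ its matroid, and $A$ its Orlik--Solomon algebra over a field $\kk$. The degree-one resonance variety $\R(\G,\kk)$ consists of the elements $a\in A^1$ for which $H^1(A,a)\neq0$.

In characteristic zero this variety is well understood \cite{CS,LY}. Its components are rational linear subspaces, any two meet only at $0$, and $\dim H^1(A,a)=\dim P-1$ at every nonzero point $a$ of a component $P$. For a complex arrangement, the components correspond to pencils of curves with at least three completely reducible members \cite{FY}. The non-local ones have dimension at most three \cite{PY,Yu}. Their dimensions govern the Chen ranks of the fundamental group, as Suciu conjectured \cite{Su01}; see \cite{CSch,AFRS}.

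Resonance over $\F_p$ matters because it controls subgroups of nilpotent quotients \cite{MS} and bounds the monodromy of the Milnor fiber \cite{PS17}. But the structure theory breaks down there. Matei and Suciu found that the formula for $\dim H^1$ fails for the non-Fano arrangement in characteristic two. Falk \cite{Fa} described $\R(\G,\kk)$ in general as a union of ruled varieties. He found overlapping components for the deleted $B_3$ arrangement, and a cubic threefold for the Hessian arrangement in characteristic three. He asked about the resonance of other finite planes, and pointed to a connection with translated components of characteristic varieties. We know of no later theorem that recovers the characteristic-zero structure at a prescribed prime; see \cite{Su14,Su25} for surveys.

We show that the theory returns in two steps, according to how the matroid can be realized. Suppose first that $\G$ is realizable over some field of characteristic $p$. Then linearity, rationality, disjointness and the formula for $\dim H^1$ all hold in characteristic $p$ (Theorem~\ref{linear}). This covers every subarrangement of a finite Desarguesian plane in its own characteristic. It also accounts for the three examples above: none of those matroids is realizable in the characteristic where it misbehaves.

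Suppose next that a realization lifts to the Witt vectors of length two. Then the components correspond to pencils of curves in characteristic $p$ with at least three members of the form $B\,C^p$, where $B$ is a product of lines of the arrangement (Theorem~\ref{pencil}). The Chen ranks formula holds over $\kk$ (Theorem~\ref{chen}). If $\G$ is also realizable over $\C$, its non-local components have dimension at most four (Proposition~\ref{bound}). Members of the form $B\,C^p$ are what produce translated components over $\C$, and Proposition~\ref{translate} passes from one to the other.

These hypotheses are easy to check, and give statements uniform in the size and rank of the arrangement. For instance, all the results on $\R(\G,\kk)$ hold for every complex arrangement whose equations have coefficients $0,\pm1$, as soon as $p\geq5$.

Passing from proportional logarithmic forms to a pencil is the method of Castelnuovo and de Franchis, as used in \cite{Ar,PY}. The cocycle in Lemma~\ref{fermat} is that of Deligne and Illusie \cite{DI}. Langer \cite{L16} used liftings modulo $p^2$ to prove inequalities of Bogomolov and Hirzebruch type for logarithmic surfaces and line arrangements. Cogolludo and M\u acinic \cite{CM} obtain lower bounds for modular resonance from pencils. Theorem~\ref{pencil} goes in the opposite direction.

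The results concern degree one only. They leave open the primes at which $\G$ is not realizable, and they do not decide whether the first characteristic variety of a complex arrangement is determined by its matroid.

The paper is organized as follows. Section~\ref{sec-forms} translates resonance into logarithmic forms and proves linearity. Section~\ref{sec-pencils} constructs the pencils and draws the consequences. Section~\ref{sec-examples} shows that both hypotheses are needed, and contains the quadric component that Falk asked to see.

\section{The linear decomposition of $\R(\G,\kk)$}
\label{sec-forms}

Throughout, $\kk$ is algebraically closed of characteristic $p$, and $\G$ is a simple matroid on $[n]$ of rank at least three.

\subsubsection*{Resonant weights}

For $\la\in\kk^n$ put $a_\la=\sum\la_ia_i\in A^1$. For $X\subseteq[n]$ let $\la(X)$ be the restriction of $\la$ to $X$, and put $\la_X=\sum_{i\in X}\la_i$. Let $V=\{\la\mid\la_{[n]}=0\}$. By \cite[Theorem 2.5]{Fa}, $a_\la a_\eta=0$ if and only if, for every rank-two flat $X$,
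\begin{equation}\label{pair}
\la(X)\text{ and }\eta(X)\text{ are parallel},\quad\text{or}\quad |X|\geq3\text{ and }\la_X=\eta_X=0 .
\end{equation}
Applying the boundary operator to $a_\la a_\eta=0$ gives $\la_{[n]}a_\eta=\eta_{[n]}a_\la$. So resonant weights lie in $V$. For $0\ne\la\in V$ set
$$Z(\la)=\{\eta\in V\mid a_\la a_\eta=0\}.$$
Then $\dim H^1(A,a_\la)=\dim Z(\la)-1$, and $\R(\G,\kk)$ is the union of the spaces $Z(\la)$ of dimension at least two.

Write $\la^{(p)}=(\la_1^p,\dots,\la_n^p)$. Since $A$ is defined over $\F_p$, we have $Z(\la^{(p)})=Z(\la)^{(p)}$. A subspace stable under this operation, or under its inverse, is defined over $\F_p$.

\begin{definition}
Let $R$ be $\kk$, or the ring $W_2(\kk)$ of Witt vectors of length two. A \emph{planar realization} of $\G$ over $R$ is a list of linear forms $\alpha_1,\dots,\alpha_n$ on $R^3$ such that $\det(\alpha_i,\alpha_j,\alpha_k)$ is zero for each dependent triple and is a unit for each independent triple.
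\end{definition}

If $\G$ is realizable over some field of characteristic $p$, it is realizable over $\overline\F_p$. A generic plane section then gives a planar realization over $\kk$.

\subsubsection*{Logarithmic forms}

Fix a planar realization over $\kk$. Let $Y$ be the blow-up of $\PP^2$ at the points lying on at least three of the lines. Let $D$ be the union of the strict transforms $L_i$ of the lines and the exceptional curves $E_X$. It has simple normal crossings. For $\la\in V$ put
$$\om_\la=\sum_i\la_i\,d\log\alpha_i .$$
This form is closed. Its residue is $\la_i$ along $L_i$ and $\la_X$ along $E_X$.

\begin{lemma}\label{forms}
The map $\la\mapsto\om_\la$ is an isomorphism $V\to H^0(Y,\Omega^1(\log D))$. A relation $\sum a_{\la_j}a_{\eta_j}=0$ implies $\sum\om_{\la_j}\wedge\om_{\eta_j}=0$. Conversely, $\om_\la\wedge\om_\eta=0$ implies $a_\la a_\eta=0$.
\end{lemma}

\begin{proof}
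A logarithmic form has constant residues $\la_i$ along the $L_i$. They sum to zero, as one sees on a general line. After subtracting $\om_\la$ we have a form regular on $\PP^2$ outside a finite set, which must vanish. The second assertion holds because the forms $d\log\alpha_i$ satisfy the Orlik--Solomon relations.

If $\om_\la\wedge\om_\eta=0$, take double residues at the nodes of $D$. At $L_i\cap L_j$ we get $\la_i\eta_j=\la_j\eta_i$. At $E_X\cap L_i$ we get $\la_X\eta_i=\eta_X\la_i$. These equations give \eqref{pair}.
\end{proof}

We use the Cartier operator $\mathsf C$ on closed rational $1$-forms. It is additive, kills exact forms, fixes the forms $d\log f$, commutes with pull-back, and satisfies $\mathsf C(h^p\om)=h\,\mathsf C(\om)$. In particular
\begin{equation}\label{cartier}
\mathsf C(\om_{\la^{(p)}})=\om_\la ,
\end{equation}
so $\mathsf C$ acts bijectively on $H^0(Y,\Omega^1(\log D))$.

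\subsubsection*{Linearity}

\begin{theorem}\label{linear}
Suppose $\G$ is realizable in characteristic $p$, or more generally has a planar realization over $\kk$. Then:
\begin{enumerate}
\item every irreducible component of $\R(\G,\kk)$ is a linear subspace defined over $\F_p$;
\item distinct components meet only at $0$;
\item if $P$ is a component and $0\neq\la\in P$, then $Z(\la)=P$. Thus $\dim H^1(A,a_\la)=\dim P-1$, and all products of elements of $P$ vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{forms}, $Z(\la)$ consists of the $\eta$ for which $\om_\eta$ is a multiple of $\om_\la$ by a rational function. Proportionality is an equivalence relation on nonzero forms. Hence $Z(\eta)=Z(\la)$ for every nonzero $\eta\in Z(\la)$. There are only finitely many subspaces defined over $\F_p$, so it remains to show that $Z(\la)$ is one of them whenever $\dim Z(\la)\ge2$.

Choose $\eta\in Z(\la)$ not parallel to $\la$. The ratio $\om_\eta/\om_\la$ is nonconstant, so it equals $g^{p^j}$ for some $j\geq0$ and some $g\in\kk(Y)$ that is not a $p$-th power. Let $\la'$ and $\eta'$ be obtained from $\la$ and $\eta$ by taking $p^j$-th roots of the coordinates. Applying $\mathsf C^j$ and \eqref{cartier} gives $\om_{\eta'}=g\,\om_{\la'}$. Both forms are closed, so $dg\wedge\om_{\la'}=0$. Since $dg\ne0$,
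$$Z(\la')=\{\nu\in V\mid \om_\nu\in\kk(Y)\,dg\}.$$

Complete $g$ to a $p$-basis $(g,y)$ of $\kk(Y)$. A form $h\,dg$ is closed exactly when $\partial h/\partial y=0$, that is, when $h=\sum_{i=0}^{p-1}h_i^pg^i$ with $h_i\in\kk(Y)$. In that case $\mathsf C(h\,dg)=h_{p-1}\,dg$. So $Z(\la')$ is stable under $\mathsf C$, and by \eqref{cartier} it is defined over $\F_p$. Finally $Z(\la)=Z(\la')^{(p^j)}=Z(\la')$.
\end{proof}

\section{The pencil structure of the components}
\label{sec-pencils}

In this section $\G$ has a planar realization $\tilde\alpha_1,\dots,\tilde\alpha_n$ over $W_2(\kk)$, and $(Y,D)$ is built from its reduction. The lifted lines belonging to a flat $X$ pass through a common section of $\PP^2$. Blowing up these sections gives a lifting $(\tilde Y,\tilde D)$ of $(Y,D)$.

\subsubsection*{Fermat quotients}

We say that a form \emph{vanishes on} an effective divisor $G$ if it is a section of $\Omega^1(\log D)(-G)$.

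\begin{lemma}\label{fermat}
Let $\la\in V\cap\F_p^n$, and let $G,G'$ be effective divisors on $Y$, possibly zero. Suppose that $\om_\la$ vanishes on $G+G'$ and that $H^1(Y,\Oh(-pG-G'))=0$. Then $\om_\la$ vanishes on $pG$.
\end{lemma}

\begin{proof}
We recall the construction of \cite[\S2 and 4.2]{DI}. Cover $\tilde Y$ by affine charts with \'etale coordinates adapted to $\tilde D$. On the chart with index $a$, let $\Phi_a$ be the lifting of the absolute Frobenius that raises these coordinates to the $p$-th power. There are maps
$$\zeta_a=\tfrac1p\Phi_a^*\colon\Omega^1(\log D)\to\Omega^1(\log D),\qquad h_{ab}\colon\Omega^1(\log D)\to\Oh ,$$
where $h_{ab}$ is defined on overlaps by $\Phi_b^*u-\Phi_a^*u=p\,h_{ab}(du)$. Both are $p$-linear: they are additive and carry multiplication by $u$ to multiplication by $u^p$.

Lift the $\la_i$ to integers with sum zero, and put $f=\prod\tilde\alpha_i^{\la_i}$. On each chart $f$ is a unit times a Laurent monomial in equations of $\tilde D$. Therefore $\Phi_a^*f=f^p(1+pc_a)$ for a regular function $c_a$ on the corresponding chart of $Y$. We obtain
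$$\zeta_a(\om_\la)=\om_\la+dc_a,\qquad c_b-c_a=h_{ab}(\om_\la).$$

By $p$-linearity, $\zeta_a(\om_\la)$ vanishes on $pG$, and the cocycle $c_b-c_a$ takes values in $\Oh(-pG-pG')\subseteq\Oh(-pG-G')$. By hypothesis it equals $u_b-u_a$ for some local sections $u_a$ of $\Oh(-pG-G')$. The functions $c_a-u_a$ glue to a global function on $Y$, which is constant. Hence
$$\om_\la=\zeta_a(\om_\la)-du_a .$$
In characteristic $p$, the operator $d$ maps $\Oh(-pG)$ into $\Omega^1(-pG)$. So both terms on the right vanish on $pG$.
\end{proof}

\subsubsection*{Components as pencils}

\begin{definition}
A \emph{pencil} is a morphism $\phi\colon Y\to\PP^1$ with $\phi_*\Oh_Y=\Oh_{\PP^1}$, taken up to automorphisms of $\PP^1$. Its \emph{degree} is the degree of the plane curves underlying its fibers. A fiber is \emph{special} if each of its components outside $D$ has multiplicity divisible by $p$. It is \emph{complete} if it is supported in $D$.
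\end{definition}

Let $t\in\kk(Y)$ be the pull-back of a coordinate on $\PP^1$. Then $\kk(t)$ is algebraically closed in $\kk(Y)$, so $dt\ne0$. The generic fiber is geometrically integral, and the general fiber is integral \cite[Chapter 7]{Ba}.

Let $\theta$ be a form on $\PP^1$ with simple poles. Along a component of multiplicity $m$ in the fiber over $x$, the form $\phi^*\theta$ has residue $m\operatorname{res}_x\theta$. It follows that $\phi^*\theta$ is a section of $\Omega^1(\log D)$ exactly when all poles of $\theta$ lie in the set $S$ of points with special fiber. In particular $S$ is finite. Define $P_\phi\subseteq V$ by
$$P_\phi=\phi^*H^0(\PP^1,\Omega^1(\log S)).$$
If $s=|S|\geq1$, then $\dim P_\phi=s-1$.

\begin{theorem}\label{pencil}
Suppose $\G$ has a planar realization over $W_2(\kk)$. Then $\phi\mapsto P_\phi$ is a bijection from the pencils with at least three special fibers to the irreducible components of $\R(\G,\kk)$. If $\phi$ has degree $d$ and $s\geq 3$ special fibers, then $(s-2)d\leq n-2$.
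\end{theorem}

\begin{proof}
Let $P$ be a component, viewed as a space of forms. By Theorem~\ref{linear} we can choose $0\ne\la\in P\cap\F_p^n$. Let $G_0$ be the largest divisor on which every form in $P$ vanishes, and let $G+G_0$ be the largest divisor on which $\om_\la$ vanishes. Since $P=Z(\la)$, Lemma~\ref{forms} gives
$$P=H^0(Y,\Oh(G))\cdot\om_\la .$$
The system $|G|$ has positive dimension and no fixed component, so $G$ is nef.

We first note that \emph{$\om_\la$ does not vanish on $pG$.} If it did, then $H^0(\Oh(pG))\,\om_\la\subseteq P$, and so $H^0(\Oh(2G))=H^0(\Oh(G))$ inside $\kk(Y)$. A nonconstant element of this finite-dimensional space would preserve it under multiplication, and so would be algebraic over $\kk$. This is absurd.

Suppose $G^2>0$. On a surface that lifts to $W_2(\kk)$, the inverse of a nef line bundle of positive square has no first cohomology \cite[Corollaire 2.8]{DI}. Thus $H^1(\Oh(-pG))=0$, and Lemma~\ref{fermat} with $G'=0$ contradicts the previous paragraph. Hence $G^2=0$ and $|G|$ has no base points. Since $Y$ is rational, Stein factorization gives a pencil $\phi$ with $\Oh(G)=\phi^*\Oh(e)$, where $e=\dim P-1$.

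Suppose $G_0$ has an irreducible component $G'$ that is not contained in a fiber. Then $pG+G'$ is linearly equivalent to the union of $G'$ and $pe$ general fibers. This curve is reduced and connected, and $H^1(Y,\Oh)=0$. So $H^1(\Oh(-pG-G'))=0$, and Lemma~\ref{fermat} again gives a contradiction. Therefore $G_0$ is contained in fibers.

We now have $P=\langle\om_0,t\om_0,\dots,t^e\om_0\rangle$, for a form $\om_0$ with no zeros on the generic fiber. Both $\om_0$ and $t\om_0$ are closed, so $dt=h\,\om_0$ for some $h\in\kk(Y)$. The function $h$ is regular on the generic fiber, hence lies in $\kk(t)$. So $P$ is the pull-back of a space $\Theta$ of rational forms on $\PP^1$.

Since $P$ is defined over $\F_p$, the Cartier operator acts bijectively on $\Theta$. It strictly lowers any pole order greater than one. As $\Theta$ is finite-dimensional, its members have only simple poles. Thus $P\subseteq P_\phi$. The forms in $P_\phi$ are all proportional, so $P_\phi\subseteq Z(\la)=P$. Hence $P=P_\phi$ and $e=s-2$.

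Conversely, let $\phi$ be any pencil with $s\geq3$. Then $P_\phi$ lies in a component $P_{\phi'}$. The ratio of two independent forms in $P_\phi$ is a nonconstant element of both $\kk(t)$ and $\kk(t')$. Each of these fields is algebraically closed in $\kk(Y)$, so they coincide and $\phi=\phi'$.

Finally, restrict $\om_\la$ to a general line. The result is a nonzero section of a line bundle of degree $n-2$, and it vanishes on a divisor of degree $ed$. So $(s-2)d\le n-2$.
\end{proof}

A special fiber that is not complete has degree at least $p$. Pencils whose special fibers are all complete are those described by multinets in \cite{FY}.

\begin{corollary}
Under the hypothesis of Theorem~\ref{pencil}, if $p\geq n-1$ then every special fiber of the pencil of a component is complete.
\end{corollary}

\subsubsection*{Chen ranks}

Let $\mathcal S=\operatorname{Sym}(V^*)$. The linearized Alexander invariant $\B$ is the middle homology of the complex
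$$(A^2)^*\otimes \mathcal S\longrightarrow V^*\otimes \mathcal S\longrightarrow \mathcal S$$
dual to multiplication by the universal element of $V$. Let $\B_q$ be the part coming from $V^*\otimes \mathcal S_{q-1}$. For $q\ge2$ it is the degree $q$ part of the metabelian quotient of the holonomy Lie algebra over $\kk$ \cite{PS04}. The annihilator of $\B$ defines the resonance scheme.

\begin{theorem}\label{chen}
Under the hypothesis of Theorem~\ref{pencil}, the multiplication map $(V/P)\otimes P\to A^2$ is injective for every component $P$. The resonance scheme is reduced away from the origin, and
$$\dim_\kk\B_q=(q-1)\sum_P\binom{\dim P+q-2}{q}\qquad\text{for } q\gg0 .$$
\end{theorem}

\begin{proof}
Write $P=P_\phi=\langle\om_0,\dots,t^e\om_0\rangle$, and let $K$ be an algebraic closure of $\kk(t)$. Restriction to the geometric generic fiber $F$ of $\phi$ gives a $K$-linear map
$$(V/P)\otimes_\kk K\longrightarrow\Omega^1_{K(F)/K}.$$
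We claim it is injective. Choose a basis of $V/P$ consisting of vectors in $\F_p^n$. Their images have the form $d\log f_j$. These are independent over $\F_p$, because a form $\om_\nu$ proportional to $dt$ lies in $P$. If they were dependent over $K$, take a shortest relation $\sum c_j\,d\log f_j=0$ with one coefficient equal to $1$. The Cartier operator of $K(F)$ gives a second relation, with coefficients $c_j^{1/p}$. By minimality all $c_j$ lie in $\F_p$, a contradiction.

An element of the kernel of $(V/P)\otimes P\to A^2$ gives, by Lemma~\ref{forms}, a relation $\sum_j\om_{\nu_j}\wedge t^j\om_0=0$. Then $\sum t^j\om_{\nu_j}$ restricts to zero on $F$. By the claim, and the independence of the $t^j$ over $\kk$, every $\nu_j$ lies in $P$. This proves the first assertion.

The rest is a localization argument, as in \cite{CSch}. Let $I_P\subset \mathcal S$ be the ideal of $P$, and let $\B_P$ be the kernel of $P^*\otimes \mathcal S/I_P\to \mathcal S/I_P$. Restriction gives a map $\B\to\bigoplus_P\B_P$. We show that it is an isomorphism at each $\la\ne0$.

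The fiber of $\B$ at $\la$ is $(Z(\la)/\kk\la)^*$, so both sides vanish off $\R(\G,\kk)$. Let $\la\in P$, put $m=\dim P$, and let $(\Oh,\mathfrak m)$ be the local ring of $V$ at $\la$. The stalk of $\B_P$ is free of rank $m-1$ over $\Oh/I_P$, and the map is an isomorphism on fibers. So the stalk of $\B$ is $\Oh^{m-1}/N$ with $N\subseteq I_P\Oh^{m-1}$. The linear parts of the elements of $N$ form the image of the transpose of the multiplication map
$$(V/P)\otimes(P/\kk\la)\longrightarrow A^2/a_\la V .$$
This map is injective by the first assertion. Hence $N$ spans $(I_P\Oh/\mathfrak mI_P)^{m-1}$, and $N=I_P\Oh^{m-1}$ by Nakayama's lemma.

This proves reducedness, and shows that $\B$ and $\bigoplus\B_P$ agree in large degrees. The degree $q$ part of $\B_P$ has dimension $m\binom{m+q-2}{q-1}-\binom{m+q-1}{q}=(q-1)\binom{m+q-2}{q}$.
\end{proof}

\subsubsection*{Dimension of $P_\phi$}

Let $\mathcal B\subseteq[n]$ be the support of a component $P_\phi$. The lines $L_i$ with $i\in\mathcal B$ lie in fibers of $\phi$. The component is \emph{local} if these lines are concurrent in $\PP^2$. Let $\X$ be the set of flats $X$ meeting $\mathcal B$ for which $E_X$ is not contained in a fiber. Put $m_X=|X\cap\mathcal B|$.

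\begin{lemma}\label{base}
Every $X\in\X$ has $m_X\geq s$.
\end{lemma}

\begin{proof}
A form $\om_\la=\phi^*\theta$ has no pole along $E_X$. Its restriction to $E_X$ is $(\phi|_{E_X})^*\theta$, with residues $\la(X)$. This is nonzero for some $\la$, so $\phi|_{E_X}$ is separable. Thus $\la\mapsto\la(X)$ embeds $P_\phi$ in the vectors with sum zero supported on $X\cap\mathcal B$.
\end{proof}

\begin{proposition}\label{bound}
If, in addition, $\G$ is realizable over $\C$, then every non-local component of $\R(\G,\kk)$ has dimension at most four.
\end{proposition}

\begin{proof}
Suppose $s\geq6$, and put $b=|\mathcal B|$. Let $H$ be the class of a line. The class $bH-\sum_\X m_XE_X$ is represented by a divisor contained in fibers, so its square is not positive:
\begin{equation}\label{zar}
b^2\leq\sum_{X\in\X}m_X^2 .
\end{equation}

Suppose some point lies on $m>2b/3$ of these lines, and let $u=b-m>0$. Every other $X\in\X$ contains $u_X\geq m_X-1\geq5$ of the remaining $u$ lines. So $m_X^2\leq 2u_X(u_X-1)$. Summing gives $\sum m_X^2\leq m^2+2u^2<b^2$, contrary to \eqref{zar}.

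Otherwise we use Langer's inequality \cite[Proposition 11.3.1]{L03}. It says that for $b$ complex lines with no point of multiplicity greater than $2b/3$, the multiplicities of the intersection points sum to at least $b^2/3+b$. Let $I=\sum_\X m_X$. Let $N=b^2-b-\sum_\X m_X(m_X-1)$ be the number of ordered pairs of lines meeting outside $\X$. The sum of all multiplicities is at most $I+N$. By \eqref{zar} we have $N\leq I-b$, and by Lemma~\ref{base} we have $N\leq b^2-b-5I$. Therefore
$$3(I+N)\leq 3I+2(I-b)+(b^2-b-5I)=b^2-3b,$$
a contradiction.
\end{proof}

\subsubsection*{Complex arrangements}

Let $\A$ be defined over a number field $K\subset\C$. Call a prime $\mathfrak p$ over $p$ \emph{good} if the equations can be chosen integral at $\mathfrak p$ so that independent triples remain independent modulo $\mathfrak p$. A generic plane section then gives a planar realization over $\kk$. If $\mathfrak p$ is also unramified, it gives one over $W_2(\kk)$.

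So Theorem~\ref{linear} holds at all good primes, and the results of this section hold at all good unramified primes. The latter include:
\begin{itemize}
\item every $p$, for unimodular arrangements;
\item every $p\geq3$, for arrangements with coefficients $0,1$;
\item every $p\geq5$, for arrangements with coefficients $0,\pm1$;
\item every $p\nmid m$, for subarrangements of the reflection arrangement of $G(m,1,\ell)$.
\end{itemize}

Now let $\A$ be a line arrangement with complement $U\subset\PP^2(\C)$. Let $\Sigma^1(U)$ be the set of complex characters $\xi$ of $\pi_1(U)$ with $H^1(U,\xi)\ne0$.

\begin{proposition}\label{translate}
Let $\mathfrak p$ be good and unramified, with $p$ odd. Let $P_\phi$ be a component whose pencil has $r\geq2$ complete fibers. Let $\la\in P_\phi\cap\F_p^n$ lie outside the span of the differences of their multiplicity vectors. Then $\xi=\exp(2\pi i\la/p)$ lies on a torus coset of dimension $r-1$ that is contained in $\Sigma^1(U)$ and does not contain $1$.
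\end{proposition}

\begin{proof}
The complex surface $Y_\C$ has the same Picard group and the same configuration $D$ as $Y$. Two complete fibers $F_1,F_2$ are disjoint and linearly equivalent, so they define $\psi\colon Y_\C\to\PP^1$. By semicontinuity $h^0(F_1)\le2$, so $\psi$ has connected fibers. Its complete fibers are those of $\phi$, since on either surface they are the connected divisors supported in $D$ and linearly equivalent to $F_1$.

The sequence
$$\pi_1(\text{general fiber})\to\pi_1(U)\to\Gamma\to1$$
is exact, where the orbifold group $\Gamma$ is the free product of a free group of rank $r-1$ and finitely many finite cyclic groups; see \cite{ACM}. Let $T$ be the torus of characters of $\Gamma$ that are trivial on the finite factors. The hypothesis on $\la$ says that $\xi\notin T$.

Subtract from $\la$ a multiple of the multiplicity vector of $F_1-F_2$. This changes $\xi$ by an element of $T$, and we can arrange that $\om_\la$ has no pole along $F_1$ or along any curve meeting it. Then $\xi$ extends to a neighborhood of $F_1$ in $Y_\C$.

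The character $\xi$ is the Kummer character of a rational function defined over $K$. So its class in $H^1(F_1,\mu_p)$ is Galois invariant. The components of $F_1$ are projective lines, and they and their intersection points are defined over $K$. Hence this group is a sum of copies of $\mu_p$. Since $\mathfrak p$ is unramified and $p$ is odd, $\mu_p(K)=1$. The class is therefore zero.

A neighborhood of $F_1$ retracts onto $F_1$ and contains a general fiber. Thus $\xi$ factors through $\Gamma$. Every character in $\xi T$ is nontrivial on some finite factor of $\Gamma$, so its first cohomology on $\Gamma$ has dimension at least $r-1$. This cohomology injects into that of $\pi_1(U)$.
\end{proof}

\section{Examples}
\label{sec-examples}

\subsubsection*{Failure of realizability}

The non-Fano matroid violates part (3) of Theorem~\ref{linear} in characteristic two, and the deleted $B_3$ matroid violates part (2) \cite[\S4]{Fa}. Neither is realizable in that characteristic. The next example violates part (1).

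\begin{example}
Let $x_1,\dots,x_4$ be pairwise independent linear forms on $\F_3^2$. Label the lines of the Hessian arrangement by pairs $(i,c)$, corresponding to the affine lines $x_i=c$. The nine quadruple points correspond to the points of $\F_3^2$. Lines with the same $i$ meet in double points. In the projective plane over $\F_3$ they would be concurrent, so the two matroids differ. Falk's cubic threefold shows, by Theorem~\ref{linear}, that the Hessian matroid has no realization in characteristic three.

Let $p=3$. The weights in $V$ with sum zero at all nine points form a space of dimension five \cite[\S4]{Fa}. So they are the functions
$$\la(i,c)=u_i+v_ic,\qquad \sum u_i=0,\qquad \sum v_ix_i=0 .$$
Delete the line $(4,0)$. This imposes $u_4=0$ and leaves a $\PP^3$. For $i\le3$, the weights vanishing on the $i$-th class form the line $u_i=v_i=0$, and these three lines are skew. The weights vanishing on the fourth class form a plane. Two weights are parallel on a class exactly when the line joining them meets the corresponding subspace. So the transversals to the three skew lines consist of resonant weights. They sweep out a smooth quadric $Q$.

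The quadric $Q$ is an irreducible component. Indeed, its general point has no zero coordinate. Let $\la$ be any resonant weight with no zero coordinate, and let $\eta\in Z(\la)$ be not parallel to $\la$. The double points force $\eta/\la$ to be constant on each class. If $\la$ and $\eta$ were parallel at one of the nine points, we could subtract a multiple of $\la$ to make $\eta$ supported on the fourth class. That contradicts \eqref{pair} at a quadruple point. Hence both weights have sum zero at all nine points, and $\la\in Q$.

This arrangement of eleven complex lines provides the regulus asked for at the end of \cite{Fa}.
\end{example}

\subsubsection*{Failure of lifting}

\begin{example}
Let $p\geq5$. The sides $a_i$ and the axes of symmetry $c_k$ of a regular $p$-gon are indexed by $\F_p$. They have triple points $\{a_i,a_j,c_{i+j}\}$, double points $\{a_i,c_{2i}\}$, and one point on all the $c_k$. The same matroid is realized over $\F_p$ by the lines $y=ix-i^2$ and $x=k$. So its resonance components in characteristic $p$ are linear. By \eqref{pair}, the weights
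$$\la(a_i)=i,\quad\la(c_k)=-k,\qquad\eta(a_i)=1,\quad\eta(c_k)=-2$$
form a resonant pair.

Suppose they came from a pencil. The ratio $\la/\eta$ is constant on the lines of each fiber and takes $p$ values, so $s\geq p$. The weights are not parallel at a triple point $X$, so $X\in\X$, and Lemma~\ref{base} gives $s\le3$. Thus realizability over both $\C$ and $\F_p$ does not suffice for Theorem~\ref{pencil}, and this matroid has no planar realization over $W_2(\kk)$.
\end{example}

\begin{example}
For the full projective plane over $\F_p$, the weights with sum zero on every rank-two flat form a space of dimension $\binom{p+1}2$. By \eqref{pair} it lies in a single non-local component, which is linear by Theorem~\ref{linear}. So realizability in characteristic $p$ alone gives no bound on the dimension.
\end{example}

\subsubsection*{An incomplete fiber}

\begin{example}
Let $\zeta$ be a primitive fifth root of unity, and let $c=\zeta+\zeta^{-1}$ and $c'=\zeta^2+\zeta^{-2}$ be the roots of $u^2+u-1$. For either root $u$ put
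$$F_u=\prod_{j=0}^4(\zeta^{-j}x+\zeta^jy-uz)=x^5+y^5-u^5z^5+5u^3xyz^3-5ux^2y^2z .$$
The ten factors of $F_cF_{c'}$ are the chords joining five points of the conic $xy=z^2$. Together with $z=0$ they form an arrangement with five quadruple, five triple and ten double points. This description holds in every characteristic other than five, so the prime $2$ is good and unramified. Using $u^3=2u-1$ and $u^5=5u-3$, one finds
$$F_c-F_{c'}=5(c'-c)\,z\,(xy-z^2)^2 .$$
In characteristic two this pencil has two complete fibers and one special fiber that is not complete. Its component is spanned by the characteristic vectors of $F_cF_{c'}$ and $zF_c$. So the $p$-th powers in Theorem~\ref{pencil} cannot be omitted.

Over $\C$, the same pencil has a double fiber in the complement, and so gives a translated component of $\Sigma^1$ \cite{ACM}. Here the double fiber is a smooth conic. In the examples obtained from pointed multinets \cite{DS}, the multiple fiber is a deleted line.
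\end{example}

\end{document}
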